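# The Bruhat order of an arbitrary spherical subgroup, and the Borel orbits of spherical nilpotent elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be any spherical subgroup of a complex reductive group $G$. We give an explicit rule for the covering relations between $H$-orbit closures in the flag variety. Its only inputs are the weak order graph and the position of a maximal torus of $H$. We then classify the Borel orbits in all spherical nilpotent orbits, including those of height 3, by involutions in the affine Weyl group. We determine their closure order from the root system alone.

## 1. Introduction

Let $G$ be a connected complex reductive group, with maximal torus and Borel subgroup $T\subset B$. If $H\subset G$ is spherical, then $B$ has finitely many orbits in $G/H$. They correspond to the $H$-orbits in $G/B$. The *Bruhat order* is defined by $Y\le Z$ if $Y\subset\overline Z$.

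### 1.1. What was known

For symmetric $H$, Richardson and Springer [RS] obtained the Bruhat order from the weak order by a subword rule. For general $H$, Knop [Kn] constructed an action of the Weyl group on the orbits, Brion [Br] studied the weak order, and Ressayre [Re] classified the orbits of Knop's action. Yee [Ye] discusses reducing the Bruhat order to simple relations. However, a subword rule cannot find the boundary of an orbit that is minimal in the weak order without being closed, and such orbits exist (§7).

The Bruhat order has been described in particular families, for example in [Ti1, BR, GMMP, CE]. Even for $H\subset B$, Gandini and Pezzini [GP] state its description as an open problem.

Chaput, Fresse and Gobet [CFG] ask for the orbits and their closure order when $H$ is the centralizer of a spherical nilpotent element, that is, one of height at most 3. They parametrize the orbits in height 2 and describe the order in type A.

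The strongest result on this question that I know is due to Gandini, Möseneder Frajria and Papi [GMP]. In height at most 2, the orbits are the $Be_R$, where $e_R=\sum_{\beta\in R}e_\beta$ and $R$ is a strongly orthogonal set of roots. They are ordered by the Bruhat order on the affine involutions $\prod_{\beta\in R}s_{\beta-\delta}$. Height 3 is left open there, the main obstruction being that not every orbit has the form $Be_R$.

Theorem A below describes the Bruhat order for every spherical subgroup. Theorem B solves both problems for all spherical nilpotent elements.

### 1.2. The general theorem

Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, positive roots and simple roots. Let $W$ be the Weyl group, and put $V=X_*(T)\otimes\mathbb Q\subset\mathfrak t$.

Throughout, $X$ is a locally closed $G$-stable subvariety of a projectivized $G$-module, with finitely many $B$-orbits. "Orbit" means $B$-orbit unless stated otherwise. Orbits are affine, so their boundaries have pure codimension one. Thus $Z$ covers $Y$ if and only if $Y\le Z$ and $\dim Z=\dim Y+1$.

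For $y\in Y$, let $S_Y$ be the identity component of the image of the stabilizer $B_y$ under the projection $\pi:B\to T$. Put $V_Y=X_*(S_Y)\otimes\mathbb Q$. This is the annihilator of the weights of the $B$-eigenfunctions on $Y$. Its codimension in $V$ is the *rank* of $Y$.

We recall the following from [Kn] and [Br, §1]. For $\alpha\in\Delta$, let $P_\alpha$ be the minimal parabolic subgroup. Call the set of orbits in $P_\alpha Y$ the *$\alpha$-block* of $Y$. The map $Bp\mapsto Bpy$ identifies it with the set of orbits of $K=(P_\alpha)_y$ on $B\backslash P_\alpha\cong\mathbb P^1$. One orbit is open and is called *upper*. The others, called *lower*, correspond to at most two *special points* of $\mathbb P^1$.

| Type | Special points | Lower orbits | Action of $s_\alpha$ |
|---|---|---|---|
| G | none | none | trivial |
| U | one | one | exchanges upper and lower |
| T | two, fixed by $K$ | two | exchanges the lower orbits |
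| N | two, exchanged by $K$ | one | trivial |

The last column defines Knop's action of $W$. Passing from a lower orbit to the upper one raises the dimension by one. It preserves the rank in type U and raises it by one in types T and N.

The *weak order graph* joins each lower orbit to its upper orbit, and records $\alpha$ and the type. Every orbit has an ascending path to the open orbit of its $G$-orbit. Its codimension there is therefore its distance from that vertex.

Define
$$
\tau_\alpha(Y)=\begin{cases}\text{the $\alpha$-block of $Y$ with $Y$ removed}&\text{if $Y$ is lower of type U or T,}\\ \text{the $\alpha$-block of $Y$}&\text{otherwise,}\end{cases}
$$
and extend $\tau_\alpha$ to sets of orbits by taking unions. Since $B\backslash Bs_\alpha B$ is $\mathbb P^1$ minus the base point, $\tau_\alpha(Y)$ is the set of orbits in $Bs_\alpha B\,Y$.

Call $\mu\in V_Y$ *generic* if every root vanishing on $\mu$ vanishes on $V_Y$. For generic $\mu$, a *step* for $(Y,\mu)$ is a simple root $\alpha$ such that

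- $\alpha(\mu)<0$, or
- $\alpha(\mu)=0$ and $Y$ is lower in its $\alpha$-block.

The pair is *terminal* if it has no step.

**Theorem A.** *Let $X=G/H$, with $H$ any spherical subgroup. For generic $\mu\in V_Y$, put*
$$
A(Y,\mu)=\begin{cases}\{Y\}&\text{if $(Y,\mu)$ is terminal,}\\ \tau_\alpha\,A(s_\alpha Y,s_\alpha\mu)&\text{if $\alpha$ is a step.}\end{cases}
$$

1. *The recursion stops after at most $|\Phi^+|$ steps, and its result does not depend on the steps chosen.*
2. *Fix $Y$ and any generic $\mu\in V_Y$. Every member of $A(Y,\mu)\cup A(Y,-\mu)$ is $\ge Y$. The orbits covering $Y$ are exactly the members of dimension $\dim Y+1$.*
3. *For a closed orbit $Y_c$, the torus $S_{Y_c}$ is conjugate to a maximal torus of $H$. All the $V_Y$ are obtained from $V_{Y_c}$ by the rules $V_{s_\alpha Y}=s_\alpha V_Y$ and, in types T and N, $V_{\rm upper}=V_{\rm lower}\cap\ker\alpha$.*

Like the Richardson–Springer theorem, Theorem A takes the weak order graph as input. It applies in particular to the solvable subgroups of [GP]. It also applies to the subgroups induced from symmetric subgroups in [CFG, Part 3], whose graphs are given by [Br, Lemma 7].

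### 1.3. Spherical nilpotent elements

Let $G$ be semisimple, and let $\mathcal N\subset\mathfrak g$ be the union of the spherical nilpotent $G$-orbits. Write $\mathfrak n=[\mathfrak b,\mathfrak b]$. For an orbit $Y=Be\subset\mathcal N$, let $\mathfrak a(Y)\subset V$ be the set of rational points of the image of
$$\{x\in\mathfrak b:[x,e]=e\}$$
in $\mathfrak b/\mathfrak n=\mathfrak t$. We call $\mathfrak a(Y)$ the *parameter* of $Y$.

For a strongly orthogonal set $R\subset\Phi$, put
$$\mathfrak a_R=\{x\in V:\beta(x)=1\text{ for all }\beta\in R\}.$$
Let $\mathcal A$ be the set of these affine subspaces. Giving $\mathfrak a_R$ is the same as giving the affine involution $\prod_{\beta\in R}s_{\beta-\delta}$, whose fixed space it is. For $\mathfrak a\in\mathcal A$, let $\Psi(\mathfrak a)$ be the set of roots that are constant on $\mathfrak a$, and let $\Psi_i(\mathfrak a)$ be the set of those with constant value $i$.

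The *cascade* $\mathcal K(\Pi)$ of a base $\Pi$ consists of the highest roots of its components, together with the cascade of the simple roots orthogonal to them. It is strongly orthogonal [Ko]. A subset is *initial* if, with each root, it contains the predecessors of that root in this construction.

We shall see that $\Psi(\mathfrak a)$ has a unique base $\Pi(\mathfrak a)$ whose cascade lies in $\Psi_{-1}(\mathfrak a)$ and whose positive roots in $\Psi_0(\mathfrak a)$ are those in $\Phi^+$.

**Theorem B.**

1. *The map $Y\mapsto\mathfrak a(Y)$ is a $W$-equivariant bijection from the set of $B$-orbits in $\mathcal N$ onto $\mathcal A$. The direction of $\mathfrak a(Y)$ is $V_Y$.*
2. *If $\alpha\in\Delta$ vanishes on $\mathfrak a$, then $\alpha$ is a sum of one or two elements of $\Pi(\mathfrak a)$. Let $\gamma$ be a longest summand. Then $\mathfrak a$ is upper in its $\alpha$-block, and the lower elements are*
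$$\mathfrak a+\mathbb Q\gamma^\vee\quad\text{and}\quad\mathfrak a+\mathbb Q\,s_\alpha\gamma^\vee.$$
*The type is N if these coincide, and T otherwise. Every other $\alpha$-block has the form $\{\mathfrak a,s_\alpha\mathfrak a\}$ and has type G or U.*
3. *The connected components of the resulting graph correspond to the $G$-orbits. In each component the open orbit is $\mathfrak a_{-\mathcal K'}$, where $\mathcal K'$ is the largest initial subset of $\mathcal K(\Delta)$ for which $\mathfrak a_{-\mathcal K'}$ lies in that component. Distance from this vertex gives the codimensions and orients the edges of type U.*
4. *Parts 1 and 2 of Theorem A hold on the whole variety $\mathcal N$ if the value at a terminal pair is replaced by*
$$A(\mathfrak a,\mu)=\{\mathfrak a'\in\mathcal A:\ \mathfrak a'\subset\mathfrak a,\ \ \beta(\mu)\ge0\text{ for all }\beta\in\Psi_1(\mathfrak a')\}.$$

By [GMP, §2], the orbit $Be_R$ has rank $|R|$. Its parameter is therefore $\mathfrak a_R$ whenever $e_R\in\mathcal N$. The orbits missing from [GMP] are thus indexed by the remaining involutions, those for which $e_R$ has height 4.

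## 2. Fixed points of tori

The two lemmas of this section are close to results of Ressayre [Re]. Let $S\subset T$ be a subtorus. Put $L=Z_G(S)$ and $B_L=B\cap L$. We write $\dot w$ for a representative of $w\in W$.

**Lemma 1.** *(a) The set $Y^S$ is nonempty if and only if $S\subset S_Y$. It is then a single $B_L$-orbit, and the torus attached to this $B_L$-orbit is again $S_Y$.*

*(b) If $X=G/H$, the connected components of $X^S$ are $L$-orbits.*

*Proof.* (a) The projection $\pi$ maps each maximal torus of $B_y$ isomorphically onto $S_Y$. Every torus of $B$ is $B$-conjugate into $T$, so $S_Y$ fixes a point of $Y$. Conversely, if $S$ fixes $y$, then $S=\pi(S)\subset S_Y$.

Suppose that $S$ fixes both $y$ and $by$. Then $S$ and $b^{-1}Sb$ are subtori of $B_y$ with the same image under $\pi$. By conjugacy of maximal tori, $cSc^{-1}=b^{-1}Sb$ for some $c\in B_y$. The element $bc$ normalizes $S$ and acts trivially on $\pi(S)$, so it centralizes $S$. Hence $by=bcy\in B_Ly$. The last claim holds because $Y^S$ contains a point fixed by $S_Y$.

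(b) For $x\in X^S$ we have $T_x(X^S)\subset(\mathfrak g/\mathfrak g_x)^S=\mathfrak l\,x$. So every $L$-orbit in $X^S$ is open. ∎

**Lemma 2.** *Let $y\in Y^S$ and $\alpha\in\Delta$.*

*(a) If $\alpha|_S\ne1$, then $\dot s_\alpha y\in s_\alpha Y$, and $Y$ is not upper of type T or N. More generally, $\dot wy\in wY$ whenever $w(\Phi_L^+)\subset\Phi^+$.*

*(b) If $\alpha|_S=1$, then $Z\mapsto Z^S$ is a bijection from the $\alpha$-block of $Y$ to the $\alpha$-block of $Y^S$ in the $L$-variety $X^S$. It preserves the type and the upper orbit.*

*(c) If $\alpha|_{S_Y}=1$, then either the block has type U, or $Y$ is upper of type T or N.*

*(d) We have $V_{wY}=wV_Y$. In types T and N, $V_{\rm upper}=V_{\rm lower}\cap\ker\alpha$.*

*Proof.* (a) The torus $S\subset K$ has exactly two fixed points on $B\backslash P_\alpha$, namely $B$ and $B\dot s_\alpha$. The special points are among them, so the first assertion follows from the table. For the second, apply the first along a reduced word for $w$. This is allowed because no positive root made negative by $w$ is trivial on $S$.

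(b) Put $Q=P_\alpha\cap L$, so that $B\backslash P_\alpha=B_L\backslash Q$. For $q,q'\in Q$, Lemma 1 shows that $Bqy=Bq'y$ if and only if $B_Lqy=B_Lq'y$. The two partitions of $\mathbb P^1$ therefore agree.

(c) In the remaining cases, the image of $B_y$ in $\operatorname{Aut}\mathbb P^1$ contains a nontrivial torus. A torus of $B$ acts on $\mathbb P^1$ through $\alpha\circ\pi$, so $\alpha|_{S_Y}\ne1$.

(d) Parts (a) and (b) with $S=S_Y$ give $s_\alpha V_Y\subset V_{s_\alpha Y}$. Equality follows by symmetry. In types T and N, part (b) gives $V_{\rm lower}\cap\ker\alpha\subset V_{\rm upper}$. Equality holds because the ranks differ by one. ∎

## 3. Proof of Theorem A

We interpret $A(Y,\mu)$ as an attracting set in the sense of Białynicki-Birula. Covering relations are detected by torus-stable curves, as in the work of Carrell and Peterson on Schubert varieties.

For now, $X$ need not be homogeneous. Let $\mu\in V_Y$, and rescale it by a positive number so that it is a cocharacter. Put $L=Z_G(\mu)$ and
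$$
C(Y,\mu)=\{x\in X^\mu:\ Y^\mu\subset\overline{B_Lx}\},
$$
$$
\Omega(Y,\mu)=\{x\in X:\ \lim_{t\to0}\mu(t)x\text{ exists and lies in }C(Y,\mu)\}.
$$
The set $\Omega(Y,\mu)$ is stable under $B_L$ and under the root subgroups $U_\beta$ with $\beta(\mu)>0$. Let $\operatorname{Att}(Y,\mu)$ be the set of orbits that meet it. Each of these orbits is clearly $\ge Y$.

**Proposition 3.** *Every orbit $Z$ covering $Y$ lies in $\operatorname{Att}(Y,\mu)\cup\operatorname{Att}(Y,-\mu)$.*

*Proof.* Take $y\in Y^\mu$ and a $\mu$-stable affine neighbourhood of $y$ in $\overline Z$. On it, choose $\dim Y$ eigenfunctions for $\mu$ that vanish at $y$ and whose differentials form a basis of $T_y^*Y$.

Let $\Gamma$ be a component through $y$ of their common zero set. It is $\mu$-stable and has positive dimension, and $y$ is isolated in $\Gamma\cap Y$. Cutting by further eigenfunctions if necessary, we may assume that $\Gamma$ is an irreducible curve. A general point $x\in\Gamma$ lies in an orbit $Z'$ with $Y<Z'\le Z$. Hence $x\in Z$.

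If $\mu$ acts nontrivially on $\Gamma$, then $y=\lim_{t\to0}\mu(t)^{\pm1}x$ for one choice of sign. If it acts trivially, then $y\in\overline{Z^\mu}$. Since $Z^\mu=B_Lx$ by Lemma 1, we then have $x\in C(Y,\mu)$. ∎

**Proposition 4.** *If $\mu$ is generic and $\alpha$ is a step, then*
$$\operatorname{Att}(Y,\mu)=\tau_\alpha\operatorname{Att}(s_\alpha Y,s_\alpha\mu).$$

*Proof.* Write $s=s_\alpha$, and use primes for the objects attached to $(Y',\mu')=(sY,s\mu)$. Since $\alpha(\mu')\ge0$, the set $\Omega'$ is $U_\alpha$-stable. Hence $BsB\,\Omega'=B\dot s\,\Omega'$. We must show that this equals $B\Omega$.

Suppose that $\alpha(\mu)<0$. Then $\dot s$ conjugates $B_{L'}$ onto $B_L$. By Lemma 2(a), it maps $Y'^{\mu'}$ onto $Y^\mu$. Thus $\dot s\,\Omega'=\Omega$.

Suppose that $\alpha(\mu)=0$, and put $Q=P_\alpha\cap L$. By genericity and Lemma 2(b),(c), the sets $Y^\mu$ and $Y'^\mu$ are the lower and upper orbits of a block of type U in $X^\mu$. For $x\in X^\mu$ we have $\overline{Qx}=Q\,\overline{B_Lx}$, because $Q/B_L$ is complete. Therefore
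$$
Y'^\mu\subset\overline{Qx}\iff\overline{B_Lx}\text{ meets }Y^\mu\cup Y'^\mu\iff x\in C.
$$
So $C$ is $Q$-stable and contains $C'$, which gives $B_L\dot s\,C'\subset C$.

Conversely, let $x\in C$. The open $B_L$-orbit in $Qx$ lies in $C'$, and it meets the dense subset $B_L\dot sB_Lx$. Hence $x\in B_L\dot s\,C'$.

Thus $C=B_L\dot s\,C'$. The limit map commutes with $L$, so $\Omega=B_L\dot s\,\Omega'$. ∎

*Proof of Theorem A(1),(2).* Steps preserve genericity, by Lemma 2(d). Each step lowers the integer
$$\#\{\beta\in\Phi^+:\beta(\mu)<0\}+\operatorname{codim}(Y^\mu,LY^\mu)$$
by one. This integer is at most $|\Phi^+\setminus\Phi_L^+|+|\Phi_L^+|$, which bounds the length of the recursion.

Let $(Y,\mu)$ be terminal. Then $\mu$ is dominant. By Lemma 2(b), the closure of $Y^\mu$ is stable under every minimal parabolic subgroup of $L$ containing $B_L$. Hence
$$Y^\mu\text{ is open in }LY^\mu.\tag{1}$$
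So far we have not used homogeneity.

Now let $X=G/H$. By (1) and Lemma 1(b), $C(Y,\mu)=Y^\mu$. Suppose that $\mu(t)x\to y\in Y^\mu$. By (1) and dominance, $T_yY$ contains all the weight spaces of $T_yX=\mathfrak g\,y$ of weight $\ge0$.

On a $\mu$-stable affine neighbourhood of $y$, choose eigenfunctions $f_i$ that vanish on $Y$ and whose differentials form a basis of the conormal space at $y$. Then $f_i(\mu(t)x)=t^{n_i}f_i(x)$ with $n_i<0$. Since the limit exists, every $f_i$ vanishes at every $\mu(t)x$. Near $y$, the common zero set of the $f_i$ is $Y$. Hence $x\in Y$.

Thus $\operatorname{Att}(Y,\mu)=\{Y\}$ for terminal pairs. Proposition 4 gives $A=\operatorname{Att}$, whatever steps are chosen. Proposition 3 completes the proof. ∎

*Proof of Theorem A(3).* A closed orbit corresponds to a complete $H$-orbit in $G/B$, on which a maximal torus of $H$ has a fixed point. This proves the first claim. By the main theorem of [Re], the orbits with $\dim S_Y=\operatorname{rk}H$ form a single $W$-orbit. By Lemma 2(d) and induction, it remains to show that every other orbit $Y$ is $W$-conjugate to an upper orbit of type T or N.

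After applying an element of $W$, we may assume that a generic $\mu\in V_Y$ is dominant. Take $y\in Y^{S_Y}$. The torus $S_Y$ is central in $L=Z_G(\mu)$, so it fixes $Ly$ pointwise. Hence $Y^\mu$ has maximal rank in $Ly$.

The group $L_y$ contains a maximal torus of $G_y$, so some $B_L$-orbit in $Ly$ has smaller rank. Follow a path from $Y^\mu$ to such an orbit in the graph of $Ly$. The first edge not of type U descends and has type T or N. Lemma 2(b) transfers this path to $X$. ∎

## 4. The orbits in $\mathcal N$

### 4.1. Results used

We use two facts from Panyushev's classification [Pa1, Pa2], with orbit dimensions as in [CM].

**(N1)** A nilpotent element $e$ is spherical if and only if $(\operatorname{ad}e)^4=0$. This holds if and only if $e$ is conjugate to a sum of root vectors for pairwise orthogonal simple roots. Consequently $\mathcal N$ is closed, and for a Levi subalgebra $\mathfrak l$, the set $\mathcal N\cap\mathfrak l$ consists of the spherical nilpotent elements of $\mathfrak l$.

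**(N2)** A simple Lie algebra has a spherical nilpotent $G$-orbit of dimension $\dim B$ if and only if $-1\in W$. This $G$-orbit is then unique, and is listed in the table in §4.3. We call it *big*, and use the same word for products of such orbits.

Say that $Y$ has *full rank* if $V_Y=0$. Suppose that the open orbit $Y_0$ of a spherical space $G/H$ has full rank. Then the following hold.

**(S1)** No block of $Y_0$ has type G, and $B$ has finite stabilizers on $Y_0$ [Br, Lemmas 1 and 2].

**(S2)** The stabilizer of $Y_0$ in $W$ is the little Weyl group [Kn]. It is generated by the reflections in the spherical roots. These are linearly independent, and their number is $\operatorname{rk}G-\dim N_G(H)/H$ [Ti2, §§21–22].

**(S3)** Every spherical root is proportional to a simple root or to a sum of two adjacent simple roots. Indeed, when no simple root has type G, the list of spherical roots [Ti2, §30] allows only multiples of $\alpha$ and of $\alpha+\alpha'$. The case $\alpha\perp\alpha'$ requires $\alpha^\vee-\alpha'^\vee\in V_{Y_0}$, which is excluded here.

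Let $\widehat G=G\times\mathbb C^*$ act on $\mathcal N$ by $(g,t)e=t^{-1}\operatorname{Ad}(g)e$. The connected group $\mathbb C^*$ preserves each of the finitely many $B$-orbits. So $\widehat G$ has the same Borel orbits, blocks and Knop action as $G$. The torus $\widehat S_Y$ surjects onto $\mathbb C^*$, and its rational cocharacter space is spanned by $\mathfrak a(Y)\times\{1\}$.

For an affine subspace $\mathfrak a\subset V$, let $\mathfrak g_1(\mathfrak a)$ be the sum of the root spaces $\mathfrak g_\beta$ with $\beta|_{\mathfrak a}=1$. Section 2, applied to $\widehat G$, shows the following.

- The parameter $\mathfrak a(Y)$ has direction $V_Y$, and $\mathfrak a(wY)=w\,\mathfrak a(Y)$.
- The orbit $Y$ meets $\mathfrak g_1(\mathfrak a)$ if and only if $\mathfrak a\subset\mathfrak a(Y)$.
- Passing to the fixed points of a torus, as in Lemma 1, does not change the parameter.

### 4.2. Open orbits

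Put $\mathcal K=\mathcal K(\Delta)$. For $\mathcal K'\subset\mathcal K$, put $f_{\mathcal K'}=\sum_{\beta\in\mathcal K'}e_{-\beta}$.

**Lemma 5.** *Let $\mathcal O\subset\mathcal N$ be a $G$-orbit, with open $B$-orbit $Y_0$.*

*(a) For $e\in Y_0$, we have $[\mathfrak g,e]\cap\mathfrak n=0$.*

*(b) Among the initial subsets $\mathcal K'$ such that $\mathcal O$ meets $f_{\mathcal K'}+\mathfrak b$, there is a largest one, $\mathcal K_{\mathcal O}$. Moreover $\mathfrak a(Y_0)=\mathfrak a_{-\mathcal K_{\mathcal O}}$.*

*(c) If $\mathcal O$ is big, then $\mathfrak a(Y_0)=\{\nu\}$, where $\nu=-\frac12\sum_{\beta\in\mathcal K}\beta^\vee$. In this case there is $e\in Y_0\cap(f_{\mathcal K}+\mathfrak n)$ with $[\nu,e]=e$.*

*Proof.* (a) If $[x,e]\in\mathfrak n=\mathfrak b^\perp$, then $x$ is orthogonal to $[\mathfrak b,e]=[\mathfrak g,e]$. Hence $[x,e]=0$.

(b) We use the cascade reduction of Kostant and Joseph. Let $\theta$ be the highest root of a simple factor. Let $\mathfrak g=\bigoplus_{i=-2}^2\mathfrak g[i]$ be the grading by $\theta^\vee$, and let $c_\theta(x)$ be the coefficient of $e_{-\theta}$ in $x$.

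If $c_\theta(x)\ne0$, there is a unique $u\in\mathfrak g[1]$ such that $\exp(u)x$ has no component in $\mathfrak g[-1]$. Let $x'$ be the component of $\exp(u)x$ in $\mathfrak g'=[\mathfrak g[0],\mathfrak g[0]]$. The map $x\mapsto x'$ is homogeneous of degree one, equivariant under $Z_G(\theta^\vee)$, and invariant under $\exp(\mathfrak g[1]+\mathfrak g[2])$.

For the other $\beta\in\mathcal K$, define $c_\beta$ recursively by $c_\beta(x)=c_\beta(x')$, treating the simple factors separately. Then $c_\beta$ is regular where the functions of the predecessors of $\beta$ are nonzero. It is homogeneous of degree one, and $c_\beta(bx)=\beta(b)^{-1}c_\beta(x)$. If $\mathcal K'$ is initial and contains $\beta$, then $c_\beta=1$ on $f_{\mathcal K'}+\mathfrak b$.

For an irreducible $G$-stable subvariety $Z\subset\mathfrak g$, let $\mathcal K_Z$ be the set of $\beta$ such that $c_\beta$ is defined and nonzero somewhere on $Z$. We claim that a general point of $Z$ is $B$-conjugate into $f_{\mathcal K_Z}+\mathfrak b$. If $c_\theta$ vanishes on $Z$, then $Z$ projects to zero in that simple factor, and we discard the factor. Otherwise we apply induction on the rank to the closure of the image of $x\mapsto x'$, which is irreducible and $G'$-stable. This proves the claim.

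Taking $Z=\mathcal O$ proves the first assertion of (b), and gives a point $e\in Y_0\cap(f_{\mathcal K_{\mathcal O}}+\mathfrak b)$. The eigenfunctions $c_\beta$ show that $\mathfrak a(Y_0)\subset\mathfrak a_{-\mathcal K_{\mathcal O}}$. If $x\in V$ is killed by $\mathcal K_{\mathcal O}$, then $[x,e]\in\mathfrak n$, so $[x,e]=0$ by (a). The two affine spaces therefore have the same direction, and they are equal.

(c) Here $V_{Y_0}=0$, so $\mathcal K_{\mathcal O}=\mathcal K$ is a basis of $V^*$. The groups $U_\beta$, for $\beta\in\mathcal K$, can be used to remove the $\mathfrak t$-component of $e$. Then $[\nu,e]-e\in[\mathfrak g,e]\cap\mathfrak n=0$. ∎

### 4.3. Orbits of full rank

Let $\mathfrak g$ be simple of rank $r$, with $-1\in W$. The element $-\nu$ is the cascade element studied in [Pa3]. Let $\mathfrak g=\bigoplus\mathfrak g_i$ be the grading by $\nu$, and let $G_0$ be the Levi subgroup with roots $\Phi_0=\{\beta:\beta(\nu)=0\}$. Solving $\beta(\nu)=-1$ for $\beta\in\mathcal K$ gives the following table, in Bourbaki's numbering.

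| Type | Big orbit | $-\alpha_1(\nu),\dots,-\alpha_r(\nu)$ | $\Phi_0$ | Marked node |
|---|---|---|---|---|
| $A_1$ | $(2)$ | $1$ | $\emptyset$ | $1$ |
| $B_{2m}$ | $(3,2^{2m-2},1^2)$ | $1,-1,\dots,1,0$ | $A_{m-1}B_m$ | $m$ |
| $B_{2m+1}$ | $(3,2^{2m})$ | $1,-1,\dots,1$ | $A_mB_m$ | $m+1$ |
| $C_n$ | $(2^n)$ | $0,\dots,0,1$ | $A_{n-1}$ | $n$ |
| $D_{2m}$ | $(3,2^{2m-2},1)$ | $1,-1,\dots,1,-1,1,1$ | $A_{m-1}D_m$ | $m$ |
| $E_7$ | $4A_1$ | $-1,1,1,-1,1,-1,1$ | $A_6$ | $2$ |
| $E_8$ | $4A_1$ | $-1,1,1,-1,1,-1,1,-1$ | $D_7$ | $1$ |
| $F_4$ | $A_1+\tilde A_1$ | $-1,1,0,0$ | $C_3$ | $1$ |
| $G_2$ | $\tilde A_1$ | $1,-1$ | $\tilde A_1$ | $2$ |

Let $\Delta_0=\Delta\cap\Phi_0$. Let $\Sigma_1$ be the set of sums of two adjacent simple roots with opposite nonzero values on $\nu$. One checks from the table that $\Sigma=\Delta_0\cup\Sigma_1$ has $r-1$ elements and is the base of $\Phi_0^+=\Phi_0\cap\Phi^+$. Also, $\Delta_0$ is empty or of type A.

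Since $\nu$ is integral and takes the value 1, it is conjugate to a fundamental coweight, namely that of the marked node. In particular, $\mathfrak g_1$ is an irreducible $G_0$-module.

**Lemma 6.** *The parameter map is a bijection from the set of full-rank orbits in the big orbit onto $W\nu$.*

*Proof.* An ascending path from an orbit of full rank has only edges of type U. So these orbits form the set $WY_0$. The stabilizer of $Y_0$ fixes $\nu$, so it lies in $W(\Phi_0)$. We must show that it equals $W(\Phi_0)$.

Let $H=G_e$. The map $n\mapsto ne$ embeds $N_G(H)/H$ in $\mathfrak g^H$. This space has dimension one, since $\mathbb C[G/H]$ is multiplicity free. By (S2), there are at least $r-1$ independent spherical roots, and they all vanish on $\nu$.

By (S3), each of them is proportional to an element of $\Sigma_1$ or to a root in the span of $\Delta_0$. They must therefore include all of $\Sigma_1$, together with $|\Delta_0|$ independent roots in that span. In type $A_n$, the reflections in any $n$ independent roots generate the Weyl group. So the stabilizer contains the reflection in every element of $\Sigma$. ∎

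### 4.4. Proof of Theorem B(1) and B(3)

Let $R$ be strongly orthogonal, and put $\Psi=\Phi\cap\mathbb QR$. We first recall why $R=-\mathcal K(\Pi)$ for some base $\Pi$ of $\Psi$.

We may assume that $\Psi$ is irreducible. Then $R$ contains a long root $\beta$. This is clear in the simply laced types and in $G_2$. In the other types, if all of $R$ were short, a long root would have integer coordinates in the basis $R$. It would then be a sum or difference of two elements of $\pm R$, which is impossible.

Choose a base with highest root $-\beta$. Now apply induction to $\Psi\cap\beta^\perp$, whose Weyl group fixes $\beta$. This gives $\Pi$.

The bases of $\Psi$ whose cascade equals $-1$ on $\mathfrak a_R$ are permuted simply transitively by $W(\Psi_0(\mathfrak a_R))$. This proves the existence and uniqueness of $\Pi(\mathfrak a)$.

*Proof of B(1).* Let $Y\subset\mathcal N$ be an orbit, and let $L=Z_G(S_Y)$, with simple roots $\Delta_L$. By Lemma 1, $Y\cap\mathfrak l$ is a $B_L$-orbit with torus $S_Y$. The centre of $L$ acts trivially on $\mathfrak l$, so $S_Y=Z(L)^\circ$. Thus $Y\cap\mathfrak l$ has full rank for $[L,L]$, and so does the open orbit of its $L$-orbit. By (S1), that $L$-orbit is big.

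Lemmas 5 and 6, applied to each simple factor, give $\mathfrak a(Y)=\mathfrak a_{-\mathcal K(w\Delta_L)}$ for some $w\in W_L$. This parameter determines $L$. By (N2) and Lemma 6 it determines $Y\cap\mathfrak l$, and hence $Y$.

Conversely, given $R$, let $L$ be the Levi subgroup with roots $\Phi\cap\mathbb QR$. The element $\prod_{\beta\in R}s_\beta$ acts as $-1$ on these roots, so $L$ has a big orbit. By (N1) it lies in $\mathcal N$. Write $R=-\mathcal K(w\Delta_L)$. Under Knop's action, $w$ sends the open $B_L$-orbit of the big orbit to a $B_L$-orbit with parameter $\mathfrak a_R$. By Lemma 1, the $B$-orbit containing it has the same parameter. ∎

*Proof of B(3).* By Lemma 5, the open orbit of $\mathcal O$ has parameter $\mathfrak a_{-\mathcal K_{\mathcal O}}$. Suppose that $\mathcal K'$ is initial and that $Y\subset\mathcal O$ has parameter $\mathfrak a_{-\mathcal K'}$.

By induction on $|\mathcal K'|$, the set $\mathcal K'$ is the cascade of the positive system $\Phi^+\cap\mathbb Q\mathcal K'$. So, for $L=Z_G(S_Y)$, the set $Y\cap\mathfrak l$ is open in the big orbit of $L$. By Lemma 5(c) it meets $f_{\mathcal K'}+\mathfrak b$. Hence $\mathcal K'\subset\mathcal K_{\mathcal O}$. The other assertions are general properties of the weak order graph. ∎

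## 5. The blocks: proof of Theorem B(2)

By Lemma 2(a) for $\widehat G$, if $Y$ is upper of type T or N, then $\alpha$ vanishes on $\mathfrak a(Y)$. It therefore suffices to determine the block of $Y$ when $\alpha$ vanishes on $\mathfrak a(Y)$.

By Lemmas 1(a) and 2(b), we may pass to $Z_G(S_Y)$, and then to the simple factor containing $\alpha$. We are now in the situation of §4.3. We have $Y=wY_0$, where $\Pi(\mathfrak a(Y))=w\Delta$ and $w\Phi_0^+\subset\Phi^+$. The root $\eta=w^{-1}\alpha$ is simple in $\Phi_0^+$, so $\eta\in\Sigma$. This proves the first assertion.

Take $e$ as in Lemma 5(c). By Lemma 2(a) for the torus $\widehat S_{Y_0}$, we have $\dot we\in Y$. Also, $\dot w$ conjugates $B\cap G_0$ into $B$. By Lemma 2(b), the parameters in the $\alpha$-block of $Y$ are the $w$-translates of those in the $\eta$-block of $(B\cap G_0)e$ in $G_0e$. The latter block does not involve $w$. So for each $\eta\in\Sigma$, it suffices to check the formula for one $w$ with $w\Phi_0^+\subset\Phi^+$ and $w\eta\in\Delta$.

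**Case 1: $\eta\in\Delta_0$.** Take $w=1$, so that $\alpha=\eta$. The type is $B_{2m}$, $C_n$ or $F_4$. In these types all cascade roots are long, and $\alpha=\frac12(\beta-\beta')$ for some $\beta,\beta'\in\mathcal K$.

Both $[e_\alpha,f_{\mathcal K}]$ and $[e_{-\alpha},f_{\mathcal K}]$ are nonzero vectors in the root space of $-\frac12(\beta+\beta')$. So $x=e_\alpha+ce_{-\alpha}$ commutes with $f_{\mathcal K}$ for some $c\ne0$.

The difference $e-f_{\mathcal K}$ lies in $\mathfrak n\cap\mathfrak g_1$, which is contained in the nilradical of $\mathfrak p_\alpha$. Hence $[x,e]\in\mathfrak n$, and $[x,e]=0$ by Lemma 5(a).

Since $B_e$ is finite, the identity component of $(P_\alpha)_e$ is the torus with Lie algebra $\mathbb Cx\subset\mathfrak{sl}_2(\alpha)$. The block therefore has type T or N, and each lower orbit $Y'$ has $V_{Y'}=\mathbb Q\alpha^\vee$. By Lemma 2(d), its parameter is $\nu+\mathbb Q\alpha^\vee$. By B(1) there is only one such orbit, so the type is N.

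**Case 2: $\eta=\alpha_i+\alpha_j\in\Sigma_1$.** Let $\alpha_i$ be at least as long as $\alpha_j$. Take $w=s_i$, so that $\alpha=s_i\eta=\alpha_j$. Write $P_i,P_j$ for the minimal parabolic subgroups and $\mathcal O$ for the big orbit.

The orbits $Y_0$, $D_i=s_iY_0$ and $D_j=s_jY_0$ have distinct parameters. So $\{Y_0,D_i\}$ and $\{Y_0,D_j\}$ are blocks of type U. By B(1), $s_jD_i=D_i$. Lemma 2(c) for $\widehat G$ now shows that $D_i$ is upper of type T or N for $\alpha_j$.

Consider the irreducible variety
$$\{(Bp,x)\in B\backslash P_j\times\mathcal O:\ px\in\overline{D_j}\}.$$
Its projection to $\mathcal O$ is proper. It is bijective over $Y_0$, hence birational. Since $\mathcal O$ is smooth, Zariski's main theorem shows that all fibres are connected.

The fibre over $x\in D_i$ misses the base point of $\mathbb P^1$, so it is a single point. There are two special points. Hence some lower orbit $Y'\subset P_jD_i$ is disjoint from $\overline{D_j}$.

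Let $\lambda$ be a character of $P_i$. The group $(P_i)_e$ has dimension one. Its identity component is unipotent, since the block $\{Y_0,D_i\}$ has type U. So for some $n>0$, the formula $F(pe)=\lambda(p)^n$ defines an invertible function on $P_iY_0=Y_0\cup D_i$.

Any $B$-stable prime divisor of $\mathcal O$ other than $\overline{D_i}$ and $\overline{D_j}$ is a component of the complement of $P_iY_0$, and also of the complement of $P_jY_0$. It is therefore stable under $P_i$ and $P_j$, and it misses $P_jP_iY_0\supset Y'$.

Thus the divisor of $F$ misses $Y'$, and $F$ restricts to a nonzero eigenfunction on $Y'$. As $\lambda$ was arbitrary, $V_{Y'}\subset\mathbb Q\alpha_i^\vee$. By Lemma 2(d), $\mathfrak a(Y')$ is a line through $s_i\nu$. Hence
$$\mathfrak a(Y')=s_i\nu+\mathbb Q\alpha_i^\vee.$$
This is the required formula, with $\gamma=s_i\alpha_i$. The other lower orbit is $s_jY'$. ∎

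## 6. The order on $\mathcal N$: proof of Theorem B(4)

For an orbit $Z$ with parameter $\mathfrak a$, let $E(\mathfrak a)$ be the closure of $Z\cap\mathfrak g_1(\mathfrak a)$.

**Lemma 7.** *(a) The set $E(\mathfrak a)$ spans $\mathfrak g_1(\mathfrak a)$.*

*(b) If $\mathfrak g$ is simple and classical and $\mathfrak a$ is a point, then $E(\mathfrak a)=\mathcal N\cap\mathfrak g_1(\mathfrak a)$.*

*Proof.* (a) Let $G_0$ be the Levi subgroup with roots $\Psi_0(\mathfrak a)$, and put $B_0=B\cap G_0$. Take $e\in Z\cap\mathfrak g_1(\mathfrak a)$.

The parameter of the open $B_0$-orbit of $G_0e$ contains $\mathfrak a$. It equals $\mathfrak a$, because the open orbit has maximal rank. By B(1) this orbit lies in $Z$, so $E(\mathfrak a)=\overline{G_0e}$.

The $G_0$-module $\mathfrak g_1(\mathfrak a)$ is a sum of pairwise non-isomorphic irreducible modules, one for each component of $\Psi(\mathfrak a)$. The element $e$ has a nonzero projection to each of them, so its $G_0$-orbit spans.

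(b) By (S1) for $G_0$, we have $\dim E(\mathfrak a)=\dim B_0$. The variety $\mathcal N\cap\mathfrak g_1$ has finitely many $B_0$-orbits, so its dimension is no larger. It suffices to show that it is irreducible.

In types $A_1$ and $C_n$, the grading has degrees $0,\pm1$ only, so $\mathfrak g_1\subset\mathcal N$.

In types B and D, the table gives $\mathfrak g_1=\operatorname{Hom}(\mathbb C^p,\mathbb C^N)$, where $N\ge2p-1$ and $\mathbb C^N$ carries a nondegenerate quadratic form $q$. The element corresponding to $\varphi$ has Jordan blocks of size at most 3. The number of blocks of size 3 is the rank of $\varphi^*q$. So the element has height at most 3 if and only if this rank is at most 1.

Equivalently, there are a hyperplane $F\subset\mathbb C^p$ and an isotropic subspace $M\subset\mathbb C^N$ of dimension $p-1$ such that $\varphi(F)\subset M$ and $\varphi(\mathbb C^p)\subset M^\perp$. The pairs $(F,M)$ form an irreducible variety, since $N>2(p-1)$. So $\mathcal N\cap\mathfrak g_1$ is the image of a vector bundle over an irreducible base. ∎

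*Proof of B(4).* Propositions 3 and 4 apply to $X=\mathcal N$. It remains to compute $\operatorname{Att}(Y,\mu)$ for a terminal pair.

Put $\mathfrak a=\mathfrak a(Y)$. Let $\mathfrak p\supset\mathfrak b$ be the parabolic subalgebra of $\mu$, and let $\operatorname{pr}:\mathfrak p\to\mathfrak l$ be the projection. By (1) and §4.4, $Y^\mu$ is open in the big orbit of $L$. No $B_L$-orbit in $\mathfrak l$ has larger dimension. So $C(Y,\mu)=Y^\mu$, and $Y^\mu$ is open in $\mathcal N\cap\mathfrak l$. Therefore
$$\Omega=\{x\in\mathcal N\cap\mathfrak p:\operatorname{pr}(x)\in Y^\mu\}.$$
This set is $B$-stable and open in $\mathcal N\cap\mathfrak p$.

Let $Z$ be an orbit with parameter $\mathfrak a'$. Suppose that $Z\subset\Omega$. Then $\operatorname{pr}$ maps $Z\cap\mathfrak g_1(\mathfrak a')$ into $Y\cap\mathfrak g_1(\mathfrak a')$, so $\mathfrak a'\subset\mathfrak a$. Also $\mathfrak g_1(\mathfrak a')\subset\mathfrak p$, by Lemma 7(a). These are the two conditions in B(4).

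Conversely, assume these two conditions. Since $\Omega$ is open in $\mathcal N\cap\mathfrak p$, it suffices to show that $\operatorname{pr}E(\mathfrak a')$ meets $Y^\mu$.

We have $\Psi(\mathfrak a)\subset\Psi(\mathfrak a')$. The question therefore splits over the simple Lie algebras $\mathfrak h$ given by the components of $\Psi(\mathfrak a')$, each graded by $\mathfrak a'$. Put $\mathfrak m=\mathfrak h\cap[\mathfrak l,\mathfrak l]$. Let $E_{\mathfrak h}$ and $Y_{\mathfrak m}$ be the corresponding factors of $E(\mathfrak a')$ and $Y^\mu$. Since $\mathfrak a'\subset\mathfrak a$, the orbit $Y_{\mathfrak m}$ meets $\mathfrak m_1=\mathfrak m\cap\mathfrak h_1$.

If $\mathfrak h$ is classical, Lemma 7(b) gives $E_{\mathfrak h}\supset Y_{\mathfrak m}\cap\mathfrak m_1$, and we are done.

Suppose that $\mathfrak h$ is exceptional. Choose a base for which the grading is dominant and $\mu\ge0$ on the simple roots of degree 0. The remaining simple root is the marked node. It has degree 1, so $\mu\ge0$ on it too. Thus $\mathfrak m$ corresponds to a subdiagram.

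Every simple factor of $\mathfrak m$ is graded as in the table, so it contains the marked node. By inspection, the only proper marked subdiagram of an exceptional entry that itself occurs in the table is $A_1$. This leaves three cases.

- If $\mathfrak m=0$, there is nothing to prove.
- If $\mathfrak m=\mathfrak{sl}_2$, then $\mathfrak m_1$ is a line and $\mathfrak m_1\setminus\{0\}\subset Y_{\mathfrak m}$. Lemma 7(a) gives the claim.
- If $\mathfrak m=\mathfrak h$, the factors of $Y$ and $Z$ have the same parameter. They coincide by B(1). ∎

## 7. An example

Let $G$ have type $G_2$, with $\alpha_1$ short. Write $(a,b)$ for the point of $V$ where $\alpha_1=a$ and $\alpha_2=b$. Write $[\beta]$ for the line $\beta=1$, which is the parameter of $Be_\beta$. By Theorem B, the height 3 orbit $\tilde A_1$ has twelve $B$-orbits.

| Dimension | Orbits |
|---|---|
| 8 | $(-1,1)$ |
| 7 | $(0,-1)$, $(1,-2)$ |
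| 6 | $[-2\alpha_1-\alpha_2]$, $[-\alpha_1-\alpha_2]$, $(-1,2)$ |
| 5 | $[-\alpha_1]$, $(1,-1)$ |
| 4 | $[\alpha_1]$, $(0,1)$ |
| 3 | $[\alpha_1+\alpha_2]$, $[2\alpha_1+\alpha_2]$ |

The six points are the orbits not of the form $Be_R$. There are two blocks of type T, both for $\alpha_1$, with upper orbits $(0,-1)$ and $(0,1)$.

For $Y=(1,-1)$ we have $\mu=0$ and
$$A(Y,0)=\tau_{\alpha_1}\tau_{\alpha_2}\tau_{\alpha_1}\{(-1,1)\}.$$
This set contains all three orbits of dimension 6. In particular, $[-2\alpha_1-\alpha_2]$ is not closed in $\tilde A_1$, although it is minimal in the weak order.

The example also shows that the closure criterion of [GMP] does not extend to height 3, a possibility raised in that paper. The orbits $[-\alpha_1-\alpha_2]$ and $[-2\alpha_1-\alpha_2]$ have the same dimension, while their affine involutions satisfy $s_{\alpha_1+\alpha_2+\delta}<s_{2\alpha_1+\alpha_2+\delta}$.

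## References

- [BR] M. Boos, M. Reineke, *B-orbits of 2-nilpotent matrices and generalizations*, Progr. Math. 295 (2012).
- [Br] M. Brion, *On orbit closures of Borel subgroups in spherical varieties*, arXiv:math/9908094.
- [CE] M. Colarusso, S. Evens, *Orbits on a product of two flags and a line and the Bruhat order, II*, arXiv:2606.30478.
- [CFG] P.-E. Chaput, L. Fresse, T. Gobet, *Parametrization, structure and Bruhat order of certain spherical quotients*, arXiv:2001.04411.
- [CM] D. Collingwood, W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.
- [GMMP] J. Gandini, A. Maffei, P. Möseneder Frajria, P. Papi, *The Bruhat order on abelian ideals of Borel subalgebras*, arXiv:1806.08622.
- [GMP] J. Gandini, P. Möseneder Frajria, P. Papi, *Nilpotent orbits of height 2 and involutions in the affine Weyl group*, arXiv:1908.01337.
- [GP] J. Gandini, G. Pezzini, *Orbits of strongly solvable spherical subgroups on the flag variety*, arXiv:1411.5818.
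- [Kn] F. Knop, *On the set of orbits for a Borel subgroup*, Comment. Math. Helv. 70 (1995).
- [Ko] B. Kostant, *The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group*, arXiv:1101.5382.
- [Pa1] D. Panyushev, *Complexity and nilpotent orbits*, Manuscripta Math. 83 (1994).
- [Pa2] D. Panyushev, *On spherical nilpotent orbits and beyond*, Ann. Inst. Fourier 49 (1999).
- [Pa3] D. Panyushev, *Combinatorial and geometric constructions associated with the Kostant cascade*, arXiv:2205.09994.
- [Re] N. Ressayre, *About Knop's action of the Weyl group on the set of orbits of a spherical subgroup in the flag manifold*, arXiv:math/0402390.
- [RS] R. W. Richardson, T. A. Springer, *The Bruhat order on symmetric varieties*, Geom. Dedicata 35 (1990).
- [Ti1] D. Timashev, *A generalization of the Bruhat decomposition*, Izv. Math. 45 (1995).
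- [Ti2] D. Timashev, *Homogeneous Spaces and Equivariant Embeddings*, Springer, 2011.
- [Ye] W. L. Yee, *Simplifying and unifying Bruhat order for $B\backslash G/B$, $P\backslash G/B$, $K\backslash G/B$, and $K\backslash G/P$*, arXiv:1107.0518.
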